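# Exact Relaxation Laws for Dissipative Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time Lindblad dynamics of lattice fermions under quasiperiodic loss, at every noncritical coupling and every Diophantine frequency. We prove that the slowest modes of the damping matrix, a non-Hermitian Aubry-André-Harper operator, are finitely many nondegenerate band edges. This yields the propagator to leading order in operator norm. A filled lattice empties as $t^{-1/2}e^{-2\Delta t}$ in both phases. Below the localization transition the remaining particles keep a smooth profile, while above it they gather in patches covering a fraction of order $t^{-1/2}$ of the lattice. We also find the mixing time of a finite chain, and show that the dichotomy persists under nonreciprocal loss.

---

The Aubry-André-Harper (AAH) model is the standard example of a localization transition in one dimension [1,2]. Its non-Hermitian versions arise in lossy lattices, where they govern the one-particle correlations of the Lindblad equation [3]. Li, Zhang and Yi [4] used this connection to design dissipative quasicrystals. They related the Liouvillian spectrum to that of the damping matrix, and found numerically that the steady state is approached globally in the extended phase and in patches in the localized phase.

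Much has since been learned about the non-Hermitian operator. Lyapunov exponents, winding numbers and a Thouless formula follow from Avila's global theory [5,6]. The spectrum is known for one-sided potentials [7], and has been analyzed for complex coupling at frequency $1/N$ [8]. Closest to the present work, Xing, Chen and Hu [9] studied the postselected spreading of one particle (see also [10]). From numerical fits and second-order perturbation theory, they inferred a van Hove singularity at the slowest decay rate. To our knowledge, the nature of the slowest modes has not been established at irrational frequency. Without it, the Liouvillian spectrum fixes only an exponential rate.

Here we identify these modes with no smallness assumption. We then derive the late-time density of the many-body system, without postselection, and prove the transition proposed in [4] in a quantitative form.

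***From the damping matrix to its slowest modes:—*** Let $x_n=\theta+n\alpha$, and let $|x|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. We assume $|n\alpha|_{\mathbb T}\ge c_\alpha|n|^{-\tau}$ for $n\ne0$, with some $c_\alpha,\tau>0$. This holds for almost every $\alpha$, including the golden mean. Consider

$$\dot\rho=-i[H_0,\rho]+\sum_n\big(2L_n\rho L_n^\dagger-\{L_n^\dagger L_n,\rho\}\big),$$

$$H_0=\sum_n\big[t_1(c^\dagger_{n+1}c_n+\text{H.c.})+U\cos(2\pi x_n)c_n^\dagger c_n\big],\qquad L_n=\sqrt{V(1-\cos2\pi x_n)}\,c_n,$$

with $t_1,V>0$ and $U$ real. The first model of [4] is $U=0$, $\theta=1/4$.

The correlations $G_{nn'}=\mathrm{Tr}[c_n^\dagger c_{n'}\rho]$ evolve as $G(t)=e^{Xt}G(0)e^{X^\dagger t}$ [3,4], where

$$X=-V+p(S+S^{-1})+q(W+W^{-1}),\qquad p=it_1,\quad q=\tfrac12(V+iU).\tag{1}$$

Here $(Sf)_n=f_{n-1}$ and $W=\mathrm{diag}(e^{2\pi ix_n})$ act on $\ell^2(\mathbb Z)$. Put $\lambda=|q/p|$ and $\eta=|\ln\lambda|$. The bulk Liouvillian gap is $\Delta=-\max\mathrm{Re}\,\mathrm{spec}\,X$. All estimates below are uniform in $\theta$.

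**Theorem 1.** Let $\lambda\neq1$. Then $\Delta>0$, and the spectrum of $X$ has finitely many rightmost points $-\Delta+i\omega_j$. To each belong

- a phase $\theta_j\in\{0,\frac12,\frac\alpha2,\frac{1+\alpha}2\}$,
- a number $\kappa_j$ with $\mathrm{Re}\,\kappa_j>0$,
- a sequence $\psi^j$ with $\sum_n(\psi^j_n)^2=1$ and $|\psi^j_n|\le C_\epsilon e^{-(\eta-\epsilon)|n|}$ for every $\epsilon>0$,

such that for $t\ge1$

$$\Big\|e^{Xt}-e^{-\Delta t}\sum_je^{i\omega_jt}\Pi_j(t)\Big\|\le Ct^{-1/2}e^{-\Delta t}.\tag{2}$$

With $g_j(\vartheta)=e^{-\kappa_jt|\vartheta-\theta_j|_{\mathbb T}^2}$ and $u_j(x)=\sum_n\psi^j_ne^{2\pi inx}$, the operators $\Pi_j$ are

$$(\Pi_j)_{nn'}=\begin{cases}u_j(x_n)u_j(-x_{n'})\displaystyle\int_0^1g_j(\vartheta)e^{2\pi i\vartheta(n-n')}d\vartheta,&\lambda<1,\\[2mm]\displaystyle\sum_mg_j(x_m)\,\psi^j_{n-m}\psi^j_{n'-m},&\lambda>1.\end{cases}\tag{3}$$

Thus the propagator becomes a modulated heat kernel in the extended phase. In the localized phase it becomes a sum of localized projectors, centered where $x_m$ is close to some $\theta_j$. The quadratic edge in $g_j$ is the structure anticipated in [9].

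The proofs are in the Supplemental Materials. The main idea is a reflection inequality: at a rightmost point $E$, the Lyapunov exponent obeys $L(E+r)-L(E-r)\ge cr$. A nonresonant mode or a degenerate edge would violate this inequality, so both are excluded at every coupling.

***Global and patchwise relaxation:—*** Start from the filled lattice, $G(0)=1$. Let $\bar n(t)$ be the spatial average of $G_{nn}(t)$, and define

$$I(t)=\overline{G_{nn}(t)^2}\,/\,\bar n(t)^2 .$$

This is the large-$N$ limit of $N$ times the dynamic inverse participation ratio of [4], evaluated here at finite density. Write $j\sim l$ if $\theta_j=\theta_l$, and set

$$\Gamma_{jl}=\sum_n\psi^j_n\overline{\psi^l_n},\qquad\kappa_{jl}=\kappa_j+\overline{\kappa_l},\qquad\omega_{jl}=\omega_j-\omega_l.$$

**Theorem 2.** For $\lambda\ne1$,

$$\bar n(t)=\frac{e^{-2\Delta t}}{\sqrt t}\big[Q(t)+O(t^{-1/4})\big],\qquad Q(t)=\sum_{j\sim l}\Gamma_{jl}^2\sqrt{\pi/\kappa_{jl}}\;e^{i\omega_{jl}t},\tag{4}$$

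and $Q$ stays between two positive constants.

(a) If $\lambda<1$, then $I(t)$ is bounded, and

$$G_{nn}=\frac{e^{-2\Delta t}}{\sqrt t}\Big[\sum_{j\sim l}\Gamma_{jl}\sqrt{\pi/\kappa_{jl}}\;e^{i\omega_{jl}t}u_j(x_n)\overline{u_l(x_n)}+O(t^{-1/4})\Big].$$

(b) If $\lambda>1$, then $I(t)\asymp\sqrt t$, and

$$G_{nn}=e^{-2\Delta t}\Big[\sum_{j\sim l}\Gamma_{jl}e^{i\omega_{jl}t}\sum_me^{-\kappa_{jl}t|x_m-\theta_j|_{\mathbb T}^2}\psi^j_{n-m}\overline{\psi^l_{n-m}}+O(t^{-1/2})\Big].$$

For each $\epsilon>0$ there is an $R$ such that, at all late times, a fraction at least $1-\epsilon$ of the particles lies within distance $R$ of the sites $m$ with $\min_j|x_m-\theta_j|_{\mathbb T}\le Rt^{-1/2}$.

The form of the mean decay is therefore the same in both phases, and the transition appears in the spatial distribution. Equation (4) also controls the full many-body state.

**Corollary.** Let $\lambda\neq1$, take an open chain of $N$ sites, and put

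$$t_N=\frac{\ln N-\frac12\ln\ln N}{2\Delta}.$$

Starting from the filled state, at times $t=t_N+O(1)$ the particle number is asymptotically Poisson with mean $\mathcal N=NQ(t)t^{-1/2}e^{-2\Delta t}$. The trace distance to the steady state is $1-e^{-\mathcal N}+o(1)$. For every fixed tolerance in $(0,1)$, the worst-case mixing time is $t_N+O(1)$.

Cutoffs of this kind are known for uniform gain and loss [11]. Here the bulk gap sets the mixing time even if an edge state has a smaller decay rate.

Finally, we add the nonreciprocal jump operators $\sqrt\gamma(c_n-ic_{n+1})$ of [3,4], with $\gamma>0$ and $\gamma\ne t_1$.

**Theorem 3.** With these jumps, $I(t)$ is bounded if $|V+iU|<2(t_1+\gamma)$, and $I(t)\asymp\sqrt t$ if $|V+iU|>2(t_1+\gamma)$.

***Discussion:—*** The growth of $I(t)$ separates the two phases exactly at the non-Hermitian localization threshold, and it requires only site-resolved densities. The constants $\Delta$, $\kappa_j$ and $\psi^j$ are determined by a band-edge problem, which we do not solve in closed form. We have not treated the critical point, non-Diophantine frequencies, or the third model of [4], whose potential is out of phase with the loss.

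## Supplemental Materials

Positive constants $c,C$ may change from line to line.

### Uniform damping

Let $X_N$ be the restriction of $X$ to $N\ge2$ consecutive sites, or $X$ itself. Put $\ell_n=V(1-\cos2\pi x_n)$. Take $z$ bounded with $\mathrm{Re}\,z\ge0$, and let $g=(z-X_N)f$. Taking the real part of $\langle f,g\rangle$ gives $\sum\ell_n|f_n|^2\le\|f\|\|g\|$.

For small $c$, the sites with $\ell_n<c$ are at least three apart. At such a site, the equation at a neighbor bounds $|f_n|$ by values of $g$ and by values of $f$ on sites with $\ell\ge c$. Hence $\|f\|\le C\|g\|$. The resolvent is therefore uniformly bounded on a half-plane $\mathrm{Re}\,z\ge-c$, and a contour integral gives

$$\|e^{X_Nt}\|\le Ce^{-ct}\quad\text{uniformly in }N.\tag{S1}$$

In particular $\Delta>0$.

### The Lyapunov exponent

For $pq\neq0$, let $A_{p,q}(x)=p(S+S^{-1})+q(W+W^{-1})$ with phase $x$. Its transfer matrix is

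$$T_z(x)=\begin{pmatrix}(z-2q\cos2\pi x)/p&-1\\1&0\end{pmatrix}.$$

Let $L(z,y)$ be the Lyapunov exponent of $T_z(\cdot+iy)$, and $L(z)=L(z,0)\ge0$. We use four known facts.

**(F1)** Changing the real phase, or substituting $S\mapsto W^{-1}$ and $W\mapsto S$, defines an isometric isomorphism of the $C^*$-algebra generated by $S$ and $W$ [12]. So $A_{p,q}$ and $A_{q,p}$ have a common, phase-independent spectrum $\Sigma$.

**(F2)** An $SL(2,\mathbb C)$ cocycle is uniformly hyperbolic if and only if it has no nonzero bounded orbit [13, Theorem 1.2]. A bounded solution gives a Weyl sequence, while hyperbolicity gives a decaying Green's function. Thus $z\in\Sigma$ exactly when a nonzero bounded solution exists at some phase.

**(F3)** $L(z,y)$ is convex and piecewise affine in $y$, with slopes in $2\pi\mathbb Z$. Where it is positive, the cocycle is uniformly hyperbolic exactly when $L$ is locally affine in $y$. Under uniform hyperbolicity, $L$ is harmonic in $z$, and the invariant lines are analytic in $z$ and $x$ [14].

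**(F4)** Products of $k$ consecutive transfer matrices have norm at most $e^{k(L+o(1))}$, uniformly in the phase [15].

The function $L(z,y)$ is even in $y$ and equals $\ln|q/p|+2\pi|y|$ for large $|y|$. As in [5,9], (F2) and (F3) then give

$$L(z,y)=\max\{L(z),\ \ln|q/p|+2\pi|y|\},\qquad L|_\Sigma=\max\{0,\ln|q/p|\}.\tag{S2}$$

Also, $L$ is subharmonic, harmonic off $\Sigma$, and equal to $\ln|z/p|+o(1)$ at infinity. Riesz's theorem gives the Thouless formula (compare [6])

$$L(z)=\int\ln|z-\zeta|\,d\nu(\zeta)-\ln|p|,\tag{S3}$$

with $\nu$ a probability measure on $\Sigma$. For large $|z|$, $L(z)+\ln|p|$ is the limit of $k^{-1}\ln|\det(z-A)|$ over $k$-site truncations. Expanding in $1/z$ gives $\int\zeta\,d\nu=0$ and $\int\zeta^2d\nu=2(p^2+q^2)$.

Now assume that $p^2$ is real, $\mathrm{Re}\,q>0$ and $|p|\ne|q|$. Rename $\{p,q\}=\{a,b\}$ with $|a|<|b|$, and set

$$B=A_{b,a},\qquad D=A_{a,b},\qquad s=\max\mathrm{Re}\,\Sigma.$$

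Then $X+V$ equals $B$ for $\lambda<1$ and $D$ for $\lambda>1$. Unless stated otherwise, $T$ and $L$ refer to $B$. By (S2), $L=0$ on $\Sigma$, while the exponent of $D$ equals $\eta$ there.

**Lemma 1.** If $E\in\Sigma$ and $\mathrm{Re}\,E=s$, then

$$L(E+r)-L(E-r)\ge cr\qquad(0<r\le1).\tag{S4}$$

*Proof.* By (S3), the left side equals

$$\frac12\int\ln\Big(1+\frac{4r(s-\mathrm{Re}\,\zeta)}{|E-r-\zeta|^2}\Big)d\nu\ \ge\ cr\int(s-\mathrm{Re}\,\zeta)\,d\nu=crs.$$

It remains to exclude $s=0$. In that case $\nu$ is supported on the imaginary axis. We use a semicircle comparison, in the spirit of [16]. The semicircle law on $[-2,2]$ has logarithmic potential at most $y^2/4-1/2$ at every real $y$. Integrating $L(i|b|\xi)\ge0$ against this law gives $-\int\zeta^2d\nu\ge2|b|^2$, that is, $p^2+q^2\le-|b|^2$. Then $q^2$ is real, so $q^2>0$. This contradicts $p^2\ge-|b|^2$. ∎

### The localization length

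For an interval $J$ of $k$ integers, uniformly in $x$,

$$\prod_{l\in J}\max\{|2\sin\pi(x+l\alpha)|,\ k^{-\tau-1}\}=e^{o(k)}.\tag{S5}$$

Indeed, the logarithm of a factor has mean $o(1)$ and variation $O(\ln k)$. The orbit has discrepancy $O(k^{-\sigma})$ for some $\sigma>0$, so Koksma's inequality applies [17]. For large $k$, the Diophantine condition shows that the cutoff $k^{-\tau-1}$ affects at most one factor.

Fix $E\in\Sigma$. By (F2) and a translation, there are a phase $\vartheta$ and a sequence $\psi$ with

$$D(\vartheta)\psi=E\psi,\qquad\psi_0=1,\qquad|\psi_n|\le2.$$

The next lemma adapts Jitomirskaya's interpolation method [2,18] to complex coupling.

**Lemma 2.** Fix an integer $m_0\ge0$ and $0<\epsilon\le\eta/100$. Suppose that $|n|$ is large and that $|2\vartheta+m\alpha|_{\mathbb T}\ge e^{-\epsilon|n|}$ for $m_0<|m|\le3|n|$. Then there are integers $d_\pm\ge|n|/6-1$ with

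$$|\psi_n|\le e^{3\epsilon|n|}\max_\pm e^{-\eta d_\pm}|\psi_{n\pm d_\pm}|.\tag{S6}$$

In particular, $|\psi_n|\le e^{-\eta|n|/8}$.

*Proof.* By reflection, take $n>0$. Put $\ell=\lfloor n/6\rfloor$ and $k=8\ell-1$. The determinant of $(E-D)/a$ on the $k$ sites centered at $j$ is an even trigonometric polynomial in $\vartheta+j\alpha$. It therefore equals $\mathcal P(z_j)$, where $z_j=\cos2\pi(\vartheta+j\alpha)$ and $\mathcal P$ has degree $k$ and leading coefficient $(-2b/a)^k$.

Take the $k+1$ nodes $j\in J_1\cup J_2$, with $J_1=(m_0,m_0+2\ell]$ and $J_2=(n-3\ell,n+3\ell]$. Lagrange interpolation gives

$$(-2b/a)^k=\sum_j\frac{\mathcal P(z_j)}{\prod_{l\ne j}(z_j-z_l)},$$

$$|z_j-z_l|=\tfrac12\,|2\sin\pi(j-l)\alpha|\;|2\sin\pi(2\vartheta+(j+l)\alpha)|.$$

Here $m_0<j+l\le3n$. Applying (S5) on $J_1$ and on $J_2$, each denominator has modulus at least $2^{-k}e^{-2\epsilon n-o(n)}$. Hence some node satisfies $|\mathcal P(z_j)|\ge e^{\eta k-2\epsilon n-o(n)}$.

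Consider a site in the corresponding box, at distance $d$ from one of the two sites just outside it. By Cramer's rule and (F4), the Green's function from this site to that end of the box is at most $e^{-\eta d+2\epsilon n+o(n)}$.

If $j\in J_1$, the origin lies in the box with both distances at least $2\ell-m_0$. Expressing $\psi_0$ through the two outside values gives $|\psi_0|<1$, a contradiction. So $j\in J_2$. Then $n$ lies in the box with both distances at least $\ell$, which gives (S6). ∎

### The slowest modes are band edges

From now on $\mathrm{Re}\,E=s$. We use one elementary fact.

**(P)** Let $\Lambda$ be constant and diagonal, with entries of modulus in $[\frac12,2]$. If $\sup\|F\|\le\epsilon$, the cocycle $\Lambda+F(x)$ has exponent $\ln\|\Lambda\|+O(\epsilon)$.

The upper bound is immediate. If the two moduli differ by at most $4\epsilon$, the smallest singular value gives the lower bound. Otherwise, the cone where the dominant coordinate is the larger one is invariant, and that coordinate grows by at least $\|\Lambda\|-2\epsilon$ per step.

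**Lemma 3.** $2\vartheta\in\alpha\mathbb Z+\mathbb Z$.

*Proof.* Suppose not. Then $d(N)=\min_{|m|\le N}|2\vartheta+m\alpha|_{\mathbb T}$ is positive and tends to zero. When $d(N+1)<d(N)$, comparing the two minimizers gives

$$d(N)\ge\varrho:=\tfrac12c_\alpha(2N+1)^{-\tau}.$$

Let $N\to\infty$ through such values. Note that also $|m\alpha|_{\mathbb T}\ge\varrho$ for $0<|m|\le N$.

*Step 1: an approximate Bloch wave.* We follow the quantitative duality of [19]. Put $h=\lceil800\eta^{-1}\ln(1/\varrho)\rceil$. Lemma 2, with $m_0=0$ and $\epsilon=\eta/100$, gives $|\psi_n|\le\varrho^{100}$ for $|n|=h,h+1$. Define

$$u(x)=\sum_{|n|\le h}\psi_ne^{2\pi inx},\qquad\Psi(x)=\big(u(x),\ e^{-2\pi i\vartheta}u(x-\alpha)\big)^T.$$

Then $T_E(x)\Psi(x)=e^{2\pi i\vartheta}\Psi(x+\alpha)+O(\varrho^{100})$. Every fixed $C^r$ norm of $\Psi$ is at most $\varrho^{-o(1)}$.

Since $L(E)=0$, (F4) gives $|u(x+j\alpha)|\le e^{o(h)}(\|\Psi(x)\|+\varrho^{100})$ for $0\le j\le2h$. Trigonometric interpolation at these $2h+1$ points, with (S5), bounds $\sup|u|$ by an expression of the same form. As $\sup|u|\ge|\psi_0|=1$, we get $\inf\|\Psi\|\ge\varrho^{o(1)}$.

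*Step 2: diagonalization.* Let $Z_0$ have columns $\Psi$ and $(-\bar\Psi_2,\bar\Psi_1)^T/\|\Psi\|^2$. It has determinant one, and

$$Z_0(x+\alpha)^{-1}T_E(x)Z_0(x)=\begin{pmatrix}e^{2\pi i\vartheta}&\xi(x)\\0&e^{-2\pi i\vartheta}\end{pmatrix}+O(\varrho^{99}).$$

The $C^r$ norms of $Z_0$ and $\xi$ are at most $\varrho^{-o(1)}$. The Fourier modes of $\xi$ with $|m|>N$ therefore sum to $O(\varrho^{100})$. Remove the other modes by an upper unipotent conjugation, whose divisors are at least $\varrho$. This gives $Z$, with $C^r$ norms at most $\varrho^{-1-o(1)}$, such that

$$Z(x+\alpha)^{-1}T_{E+\delta}(x)Z(x)=\Omega+\delta M(x)+O(\varrho^{96}).$$

Here $\Omega=\mathrm{diag}(e^{2\pi i\vartheta},e^{-2\pi i\vartheta})$ and $M=b^{-1}Z(x+\alpha)^{-1}e_1e_1^TZ(x)$. Since $(T_E^{-1})_{11}=0$, we have $\mathrm{tr}(\Omega^{-1}M)=O(\varrho^{93})$.

*Step 3: averaging.* Let $M_0$ be the diagonal part of the mean of $M$. Solve

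$$Y(x+\alpha)\Omega-\Omega Y(x)=M-M_0$$

on the modes $|m|\le N$. Then $\|Y\|\le\varrho^{-3-o(1)}$, and the neglected modes are $O(\varrho^{100})$. For $\delta=\pm\varrho^{20}$, conjugation by $1+\delta Y$ gives

$$\Omega\,\mathrm{diag}(1+\delta\mu_0,\ 1-\delta\mu_0)+O(\varrho^{33}),$$

where $|\mu_0|\le\varrho^{-3}$ and $\mu_0$ does not depend on the sign of $\delta$. By (P), $L(E\pm\varrho^{20})=\varrho^{20}|\mathrm{Re}\,\mu_0|+O(\varrho^{33})$. This contradicts (S4). ∎

Lemma 2 now applies to all large $|n|$, with a fixed $m_0$. In (S6) we have $3\epsilon|n|\le19\epsilon d_\pm$, so iterating it gives $|\psi_n|\le Ce^{-(\eta-20\epsilon)|n|}$.

After a translation, $\vartheta=m\alpha/2$ or $m\alpha/2+\frac12$, with $m\in\{0,1\}$. Replacing $(b,\vartheta)$ by $(-b,\vartheta+\frac12)$ leaves $D$ unchanged and conjugates $B$ by $(-1)^n$. We may therefore assume $\vartheta=m\alpha/2$.

Put $u(x)=\sum\psi_ne^{2\pi inx}$ and $v(x)=e^{i\pi mx}u(x)$. We work on $\mathbb R/2\mathbb Z$ and denote means by $\langle\cdot\rangle$. Decaying solutions are unique up to a factor, so $\psi_{-n-m}=\pm\psi_n$. Consequently, with the same sign,

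$$\langle v^2\rangle=\pm\sum_n\psi_n^2,\qquad e^{2\pi imx}u(x)=\pm u(-x).\tag{S7}$$

The vector $\Psi=(v(x),v(x-\alpha))^T$ satisfies $T_E(x)\Psi(x)=\Psi(x+\alpha)$. It never vanishes, since otherwise it would vanish on a dense orbit. Complete it to a unimodular matrix as in Step 2, and remove all nonconstant modes of the upper right entry. As in [20], this gives a smooth $Z$ with first column $\Psi$ and

$$Z(x+\alpha)^{-1}T_{E+\delta}(x)Z(x)=P+\delta M(x),\qquad P=\begin{pmatrix}1&c_*\\0&1\end{pmatrix},\quad M_{21}=-\frac{v^2}{b}.\tag{S8}$$

**Lemma 4.** The number $\mu=c_*\langle M_{21}\rangle$ has positive real part. In particular, $\sum\psi_n^2\ne0$.

*Proof.* For smooth $F$, the equation $Y(x+\alpha)P-PY(x)=F-\langle F\rangle$ has a smooth solution, because it is triangular with polynomially small divisors. Three averaging steps therefore conjugate (S8) to $P_\delta+O(\delta^4)$. Here $P_\delta=P+\delta\langle M\rangle+\cdots$ is polynomial in $\delta$ and independent of $x$.

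Averaging the logarithm of the determinant gives $\det P_\delta=1+O(\delta^4)$. Its first order in $\delta$ gives $\mathrm{tr}\,P_\delta=2+\mu\delta+O(\delta^2)$. The eigenvalues of $P_\delta$ are thus $e^{\pm\chi}(1+O(\delta^4))$, where

$$\chi^2=\mu\delta+\mu'\delta^2+O(\delta^3)$$

for some constant $\mu'$. Triangularize $P_\delta$ unitarily, conjugate by $\mathrm{diag}(1,\delta^2)$, and apply (P). This gives $L(E+\delta)=|\mathrm{Re}\,\chi|+O(|\delta|^2)$.

If $\mu=0$, then $\chi=\pm\sqrt{\mu'}\,\delta+O(|\delta|^{3/2})$. If $\mu\ne0$, then $\chi=\pm\sqrt{\mu\delta}+O(|\delta|^{3/2})$. In both cases,

$$L(E+r)-L(E-r)=\sqrt r\,\big(|\mathrm{Re}\sqrt\mu|-|\mathrm{Im}\sqrt\mu|\big)+O(r^{3/2}).$$

By (S4), the bracket is positive, which means $\mathrm{Re}\,\mu>0$. ∎

### From the resolvent to the propagator

The next estimate is of the type used in homogenization at a spectral edge [21]. Fix $\phi>0$ with $|\arg\mu|+\pi/2+\phi<\pi$. Let $\hat k\in[-\pi,\pi]$ be the lattice momentum, and let $v$ act as multiplication by $v(x_n)$.

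**Lemma 5.** For small $\delta\ne0$ with $|\arg\delta|\le\pi/2+\phi$, we have $E+\delta\notin\Sigma$ and, in operator norm,

$$(E+\delta-B)^{-1}=\frac1{\langle v^2\rangle}\;v\,\frac1{\delta+\hat k^2/\mu}\,v+O(|\delta|^{-1/2}).\tag{S9}$$

*Proof.* With $F_n=(f_n,f_{n-1})^T$, the equation $(E+\delta-B)f=g$ is equivalent to

$$F_{n+1}=T_{E+\delta}(x_n)F_n-b^{-1}g_ne_1.$$

Put $\varepsilon=\sqrt\delta$. Substitute $F_n=Z(x_n)(1+\delta Y(x_n))\,\mathrm{diag}(1,\varepsilon)\,y_n$, where $Y$ is the first averaging step of Lemma 4. We obtain

$$y_{n+1}=\big[1+\varepsilon K+O(\delta)\big]y_n+\frac{g_n}{\varepsilon b}\big[v(x_n)e_2+O(\varepsilon)\big],\qquad K=\begin{pmatrix}0&c_*\\\langle M_{21}\rangle&0\end{pmatrix},$$

and $f_n=v(x_n)(y_n)_1+O(\varepsilon)\|y_n\|$.

Let $\beta_k=e^{ik}-1$. Since $K^2=\mu$, the constant-coefficient part has the inverse symbol

$$\frac{\beta_k+\varepsilon K}{\beta_k^2-\mu\delta}.$$

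In the given sector, $|k^2+\mu\delta|\ge c(k^2+|\delta|)$. Since $\beta_k^2=-k^2+O(|k|^3)$, the same bound holds for $|\beta_k^2-\mu\delta|$ when $\delta$ is small. The inverse therefore has norm $O(1/|\varepsilon|)$.

By a Neumann series, the full system is invertible on $\ell^2$, and its inverse differs from this one by $O(1)$. Collecting terms,

$$f=v\,\frac{c_*/b}{\beta_{\hat k}^2-\mu\delta}\,vg+O(1/|\varepsilon|)\|g\|.$$

Replacing $\beta_k^2$ by $-k^2$ costs at most $C|k|^3/(k^2+|\delta|)^2\le C/|\varepsilon|$. Finally, $c_*/b=-\mu/\langle v^2\rangle$. ∎

*Proof of Theorem 1.* By Lemma 5, the rightmost points of $\Sigma$ are isolated from each other. By compactness there are finitely many, $E_j=s+i\omega_j$, and $\Delta=V-s$.

Write $e^{Bt}$ as a contour integral of the resolvent. For small $c$, the contour can follow the line $\mathrm{Re}\,z=s-c$, except for a detour around each $E_j$. The detour consists of the rays $\arg\delta=\pm(\pi/2+\phi)$, joined on the right by an arc of radius $1/t$.

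Off the detours, the contribution is $O(e^{(s-c)t})$. The remainder in (S9) contributes $O(t^{-1/2}e^{st})$. In the main term, extend the rays to infinity at an exponentially small cost. The residue theorem then gives

$$e^{E_jt}\;v\,e^{-t\hat k^2/\mu_j}\,v/\langle v^2\rangle.$$

Normalize $\sum\psi_n^2=1$, and set $\theta_j=\vartheta$ and $\kappa_j=4\pi^2/\mu_j$. By (S7), this term equals

$$e^{E_jt}\;u_j(x_n)\;g_j(\hat k/2\pi)\;u_j(-x_n),\tag{S10}$$

a product of two multiplication operators and a Fourier multiplier. This proves (2) for $\lambda<1$.

The function $g_j$ is continuous on the circle, so (S10) belongs to the algebra in (F1). The duality sends $B$ to $D$, and it sends the three factors to $\sum\psi^j_nS^n$, $\mathrm{diag}\,g_j(x_m)$ and $\sum\psi^j_nS^{-n}$. Since it preserves norms, (2) follows for $\lambda>1$. ∎

### The late-time density

*Proof of Theorem 2.* Use (S10) to compute $\Pi_j\Pi_l^\dagger$. The middle factor $u_j(-x)\overline{u_l(-x)}$ has exponentially decaying Fourier coefficients and mean $\Gamma_{jl}$. Its $m$th harmonic shifts momenta by $m\alpha$, so

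$$\|g_jW^m\bar g_l\|\le e^{-ct|\theta_j-\theta_l-m\alpha|_{\mathbb T}^2}.$$

Unless $m=0$ and $j\sim l$, the distance in the exponent is at least $c(1+|m|)^{-\tau}$, as one sees by doubling it. These terms together decay faster than any power of $t$. What remains is $\Gamma_{jl}\,u_j\,g_j\bar g_l\,\bar u_l$ for $j\sim l$, or its dual image when $\lambda>1$. Its diagonal entries give the main terms in (a) and (b).

Now $G_{nn}$ is the squared norm of row $n$ of $e^{Xt}$. For $\lambda<1$, the rows of $\Pi_j$ have norm $O(t^{-1/4})$. For $\lambda>1$, the squared norm of row $n$ is at most

$$C\sum_me^{-c|n-m|}\,e^{-ct|x_m-\theta_j|_{\mathbb T}^2},\tag{S11}$$

which is bounded and has spatial average $O(t^{-1/2})$. Combining these bounds with (2) gives the stated errors. Spatial averages equal phase averages, so (4) follows in both phases.

To bound $Q$ below, write it as a sum over the classes of $\sim$ of

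$$\int_{\mathbb R}\Big\|\sum_je^{i\omega_jt-\kappa_j\xi^2}\,\psi^j(\psi^j)^T\Big\|_{\rm HS}^2d\xi.$$

Within a class, the $\psi^j$ are eigenvectors of the same operator $D(\theta_j)$ with distinct eigenvalues. They are therefore linearly independent, and $Q(t)\ge c$.

In (a) we have $\sup_nG_{nn}\le C\bar n$, so $I$ is bounded. In (b) we have $\sup_nG_{nn}\le C\sqrt t\,\bar n$, so $I\le C\sqrt t$. By (S11) and (2), the sites outside the patches hold a fraction at most $C(e^{-cR}+t^{-1/2})$ of the particles. The patches have density $O(R^2t^{-1/2})$, so the Cauchy–Schwarz inequality gives $I\ge c\sqrt t$. ∎

*Proof of the Corollary.* Let $t=t_N+O(1)$. For large $C'$, the exponential series shows that rows of $e^{X_Nt}$ farther than $C't$ from the ends differ from those of $e^{Xt}$ by $O(e^{-2\Delta t})$. This changes $\mathrm{tr}\,G$ by $O(Ne^{-3\Delta t})=o(1)$. By (S1), the other rows contribute $O(te^{-2ct})=o(1)$.

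By Duhamel's formula, $G_{nn}$ on the infinite chain is a function of $x_n$ with derivative $O(te^{-2\Delta t})$. Koksma's inequality then gives $\mathrm{tr}\,G=N\bar n+o(1)=\mathcal N+o(1)$.

The state is Gaussian, so the particle number has generating function $\det[1+(\xi-1)G]$. Since $\|G\|\to0$, this equals $e^{(\xi-1)\mathcal N}+o(1)$. The state also commutes with the particle number, so its distance to the vacuum is $1-\det(1-G)$.

For an arbitrary initial state we have $G(0)\le1$. The distance is then at most $(1-\langle0|\rho|0\rangle)^{1/2}\le(\mathcal N+o(1))^{1/2}$. Since $\mathcal N\asymp e^{-2\Delta(t-t_N)}$, the mixing time follows. ∎

### Nonreciprocal loss

*Proof of Theorem 3.* The extra jumps change the hopping amplitudes in (1) to $i(t_1\pm\gamma)$ and add the constant $-2\gamma$. Up to a gauge transformation, these amplitudes are $pe^{\pm\beta}$, with $p^2=\gamma^2-t_1^2$, $|p|e^\beta=t_1+\gamma$ and $\beta>0$. Constants cancel in $I$. It therefore suffices to study $A^\beta=e^{\beta n}A_{p,q}e^{-\beta n}$.

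*Localized side, $|q|>|p|e^\beta$.* Here $\beta<\eta=\ln|q/p|$, and $A^\beta$ is dual to $B(x+iy)$ with $y=-\beta/2\pi$. By (S2), $L(z,y)=L(z)$. By (F3), the cocycle on this line is uniformly hyperbolic off $\Sigma$.

The decay rate of $\psi^j$ makes $v$ analytic on this line, and $\langle v^2\rangle$ is unchanged. So (S8), Lemmas 4 and 5, and the contour argument apply with $x$ replaced by $x+iy$. They give (3) with $\psi^j(\psi^j)^T$ replaced by $(e^{\beta n}\psi^j)(e^{-\beta n}\psi^j)^T$. These vectors still decay exponentially and are independent within each class. The proof of Theorem 2(b) then gives $I\asymp\sqrt t$.

*Extended side, $|q|<|p|e^\beta$.* Let $L$ now be the exponent of $A_{p,q}$. By (S2), $L<\beta$ on $\Sigma$. Near any $z$ with $L(z)\ge\beta$, the stable line is analytic in $(z,x)$. Span it by projecting onto it a constant vector that avoids the unstable lines. The resulting multiplier has winding number zero, because $L(z,y)$ is constant for small $y$. A cohomological equation then makes the multiplier independent of $x$.

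We obtain solutions $e^{-w(z)n}f_z(x_n)$, with $w$ and $f$ analytic and $\mathrm{Re}\,w=L$. By reflection, $e^{w(z)n}f_z(-x_n)$ is a second solution. With $\mathcal W(z)\neq0$ their normalized Wronskian,

$$(z-A_{p,q})^{-1}_{nn'}=e^{-w(z)|n-n'|}\,f_z(x_{\max(n,n')})\,f_z(-x_{\min(n,n')})/\mathcal W(z).\tag{S12}$$

Let $s'=\max\{\mathrm{Re}\,z:L(z)\le\beta\}$. Then $s'>s$, since $L$ is upper semicontinuous. By (S3), $L$ is real analytic with $\partial L/\partial\mathrm{Re}\,z>0$ for $\mathrm{Re}\,z>s$, and it grows at infinity. So $s'$ is attained at finitely many points. Each lies on an analytic arc $z=E(k)$ with $w(E(k))=\beta+ik$. Cut these arcs where they cross $\mathrm{Re}\,z=s'-c$ transversally, and put

$$\Xi(t)=\sum_{\rm arcs}\int|e^{tE(k)}|^2dk\ \ge\ ce^{2s't}/t\qquad(t\ge1).$$

To bound the rows of $e^{tA^\beta}$, integrate $e^{zt}e^{\beta(n-n')}$ times (S12) over the arcs. Close the contour along the line $\mathrm{Re}\,z=s'-c$ and to its left, within $\{L>\beta\}$. There are three contributions.

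- Off the arcs, the resolvent row has norm $O((L-\beta)^{-1/2})$, which is integrable. This contributes $O(e^{(s'-c)t})$.
- On the arcs with $n'\le n$, expand $f_z(-x_{n'})$ in its Fourier series and apply Parseval's identity in $k$. The squared norm is at most $C\,\Xi$.
- On the arcs with $n'>n$, the factor $e^{-2\beta|n-n'|}$ and the Cauchy–Schwarz inequality give the same bound.

Hence every row has squared norm at most $C\,\Xi(t)$.

For a lower bound, choose one arc. Let $\mathcal F$ be the bounded operator that maps the plane wave $e^{-ikn}$ to $e^{-ikn}f_{E(k)}(x_n)$ for $k$ on this arc, and to zero otherwise. Then $e^{tA^\beta}\mathcal F=\mathcal Fe^{tE(k)}$. Averaging squared row norms over the phase, the mean squared row norm of $e^{tA^\beta}$ is at least

$$\frac1{2\pi\|\mathcal F\|^2}\int|e^{tE(k)}|^2\,\|f_{E(k)}\|_{L^2}^2\,dk.$$

Taking the dominant arc, this is at least $c\,\Xi(t)$. Thus $\sup_nG_{nn}\le C\bar n$, and $I$ is bounded. ∎

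## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[3] T. Prosen, New J. Phys. **10**, 043026 (2008); F. Song, S. Yao and Z. Wang, Phys. Rev. Lett. **123**, 170401 (2019).

[4] T. Li, Y.-S. Zhang and W. Yi, *Engineering dissipative quasicrystals*, arXiv:2111.14436.

[5] Y. Liu, Q. Zhou and S. Chen, Phys. Rev. B **104**, 024201 (2021).

[6] X. Wang, Z. Wang, J. You and Q. Zhou, arXiv:2304.02486.

[7] Z. Wang, J. You and Q. Zhou, arXiv:2306.04457.

[8] S. Becker and I. Oltman, arXiv:2608.30191; F. Klopp and I. Oltman, arXiv:2610.27487.

[9] Z.-Y. Xing, S. Chen and H. Hu, arXiv:2412.01301.

[10] S. Weidemann, M. Kremer, S. Longhi and A. Szameit, Nat. Photonics **15**, 576 (2021).

[11] E. Vernier, arXiv:2004.11788.

[12] K. R. Davidson, *C\*-Algebras by Example* (AMS, 1996), Ch. VI.

[13] D. Damanik, J. Fillman, M. Lukic and W. Yessen, arXiv:1409.6259.

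[14] A. Avila, Acta Math. **215**, 1 (2015).

[15] A. Furman, Ann. Inst. H. Poincaré Probab. Stat. **33**, 797 (1997).

[16] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003).

[17] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Ch. 2.

[18] S. Jitomirskaya, D. A. Koslover and M. S. Schulteis, Ann. Henri Poincaré **6**, 103 (2005).

[19] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[20] J. Moser and J. Pöschel, Comment. Math. Helv. **59**, 39 (1984); J. Puig, Commun. Math. Phys. **244**, 297 (2004).

[21] M. Sh. Birman and T. A. Suslina, St. Petersburg Math. J. **15**, 639 (2004).
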